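# Zonal valuations by cutting and averaging: a short proof of Knoerr's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knoerr proved that the continuous, translation invariant, $\mathrm{SO}(n-1)$-invariant valuations of degree $j$ on convex bodies in $\mathbb R^n$, $1\le j\le n-2$, are principal value integrals against the $j$th area measure. We give a short elementary proof of the full result, including the existence of the principal values and the topological isomorphism. It uses only McMullen's polynomiality theorem and textbook properties of mixed area measures. No smooth valuations and no earlier classification theorems are needed.

## 1. Introduction

### 1.1. The theorem

A *body* is a non-empty compact convex set. A *valuation* is a real function $\mu$ on bodies such that $\mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)$ whenever $K\cup L$ is convex. Let $B$ be the unit ball of $\mathbb R^n$ and $\kappa_n$ its volume. We write $\mathrm{Val}_j(\mathbb R^n)$ for the space of continuous, translation invariant, $j$-homogeneous valuations, with the norm $\|\mu\|=\sup_{K\subset B}|\mu(K)|$.

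Put $e=e_n$, $H=e^\perp$ and $D=B\cap H$. We call $H$ *horizontal* and $e$ *vertical*. A valuation is *zonal* if it is invariant under the group $\mathrm{SO}(n-1)$ of rotations fixing $e$. For $n\geq 3$, a body invariant under this group is a *body of revolution*.

For $1\le j\le n-2$ and $f\in C(-1,1)$, put
$$
m=n-1-j,\qquad w(s)=(1-s^2)^{m/2},\qquad A_f(s)=m\int_0^s f(t)(1-t^2)^{m/2-1}\,dt .
$$
Let $\mathcal D$ consist of those $f$ for which, as $s\to\pm1$, the product $w(s)f(s)$ tends to $0$ and $A_f(s)$ has finite limits. Its norm is
$$
\|f\|_{\mathcal D}=\sup|wf|+\tfrac1m\sup|A_f| .
$$
This is the space $D^{(n-j-1)/2}$ of [7]. The following statement combines the three main theorems of that paper. Here $S_j(K,\cdot)$ is the $j$th area measure.

**Theorem (Knoerr [7]).** *Let $1\le j\le n-2$.*

**(a)** *For every $f\in\mathcal D$ and every body $K$, the limit*
$$
\Phi(f)(K)=\lim_{r\to1^-}\int_{\{|v_n|\le r\}}f(v_n)\,dS_j(K,v)
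$$
*exists, uniformly on bounded families of bodies. It defines a zonal valuation $\Phi(f)\in\mathrm{Val}_j(\mathbb R^n)$.*

**(b)** *Every zonal $\mu\in\mathrm{Val}_j(\mathbb R^n)$ equals $\Phi(f)$ for some $f\in\mathcal D$. The function $f$ is unique up to adding a multiple of $\mathrm{id}(s)=s$.*

**(c)** *The induced map $\mathcal D/\mathbb R\,\mathrm{id}\to\mathrm{Val}_j(\mathbb R^n)^{\mathrm{SO}(n-1)}$ is an isomorphism of topological vector spaces.*

### 1.2. Earlier proofs

Knoerr proves (a) using normal cycles, differential cycles and estimates for measures of Monge–Ampère type. Both of his proofs of (b) use the description of smooth spherical valuations by Schuster and Wannerer [11], which rests on Alesker's irreducibility theorem [1].

The simplest earlier proof I know is due to Brauner, Hofstätter and Ortega-Moreno [2]. It avoids the irreducibility theorem. They prove a zonal Klain–Schneider theorem and compute restrictions to $(j+1)$-dimensional subspaces using the mixed spherical projections of [3]. They then prove an extension theorem for smooth kernels, classify the smooth zonal valuations, and reach continuous valuations by approximation.

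They also introduced the representation by mixed area measures with the disk $D$ (Proposition 6 below) and the transform $T$ that links it to Knoerr's representation. Both in [2] and in the generalization [4], this link is deduced from the zonal Klain–Schneider theorem.

### 1.3. What is new

The theorem is known, and the contribution is the proof. All the steps listed above are replaced by two direct arguments.

1. **Bodies of revolution determine a zonal valuation** (Section 2). Induction on the degree reduces this to valuations that do not change when a horizontal segment is added. Induction on the dimension shows that such valuations vanish in degree at least two.
2. **The ball can be exchanged for the disk** (Lemma 7). We cut a cap off the ball and use that mixed area measures are local and centered. This gives an exact formula for the truncated integrals in (a), so no estimate near the poles is needed.

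We also recover the integrand from a compact family of frusta. This avoids the limit of infinitely tall cones taken in [2, 7].

Several devices are borrowed. Lemma 1 is Hadwiger's averaging argument [6], and Lemma 2 is standard. Lemma 5 is adapted from Knoerr's second proof, which he credits to ideas of Wannerer and which also uses averaging in degree one. Formula (2) is computed as its analogue for cones is in [2]. Evaluating a valuation on prisms with a slanted top, as in Lemma 3, is a familiar way to lower the dimension; compare [5, 6, 8].

### 1.4. Facts used without proof

A function $\varphi$ on bodies is *Minkowski linear* if $\varphi(sK+tL)=s\varphi(K)+t\varphi(L)$ for $s,t\ge0$. We use McMullen's polynomiality theorem in the following form ([9]; [10, §6.3]).

**(M)** For $\mu\in\mathrm{Val}_j(\mathbb R^n)$, $j\ge1$, there is a continuous symmetric function $\bar\mu(K_1,\dots,K_j)$, Minkowski linear in each argument, with $\bar\mu(K,\dots,K)=\mu(K)$. In particular, $\mu$ is Minkowski linear if $j=1$.

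Let $F(K,v)$ be the face of $K$ with outer normal $v$, and let $S_{n-1}(K,\cdot)$ be the surface area measure. The mixed area measures are defined by
$$
S_{n-1}(K+\lambda L,\cdot)=\sum_{i=0}^{n-1}\binom{n-1}{i}\lambda^{n-1-i}S_i(K,L;\cdot),\qquad\lambda\ge0,
$$
and $S_j(K,\cdot)=S_j(K,B;\cdot)$. They have the following properties [10, §§4.2, 5.1].

**(S1)** The measure $S_j(K,L;\cdot)$ is non-negative and centered, that is, $\int v\,dS_j(K,L;v)=0$. Its mass is at most $n\kappa_n$ if $K,L\subset B$.

**(S2)** It is a weakly continuous valuation in $K$. It is translation invariant in each body, homogeneous of degree $j$ in $K$ and of degree $m$ in $L$, and equivariant under orthogonal maps applied to both bodies.

**(S3)** If $F(L,v)=F(L',v)$ for all $v$ in a Borel set $\beta$, then $S_j(K,L;\cdot)$ and $S_j(K,L';\cdot)$ have the same restriction to $\beta$.

## 2. Bodies of revolution determine a zonal valuation

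In this section $n$ and $j$ vary. The results are also applied in subspaces equipped with an axis. To *cut* $K$ by a hyperplane meeting it means to use the identity
$$
\mu(K)=\mu(K^+)+\mu(K^-)-\mu(K^0),
$$
where $K^\pm$ are the two closed parts and $K^0$ is the section.

**Lemma 1.** *Let $G\subset \mathrm O(n)$ be a compact group, and let $\varphi$ be continuous, Minkowski linear and $G$-invariant. Then $\varphi(K)=\varphi(K_G)$, where $K_G$ is the $G$-invariant body with support function $\int_G h_{\vartheta K}\,d\vartheta$, and $d\vartheta$ is the Haar probability measure.*

*Proof.* Riemann sums exhibit $K_G$ as a limit of bodies $\sum_i t_i\vartheta_iK$ with $t_i\ge0$ and $\sum_i t_i=1$. On each of these, $\varphi$ takes the value $\varphi(K)$. ∎

**Lemma 2.** *Let $\mu\in\mathrm{Val}_j(\mathbb R^n)$, $j\ge2$, and let $u$ be a unit vector. For bodies $L\subset u^\perp$, put $\mu_u(L)=\mu(L+[0,u])-\mu(L)$. Then $\mu_u\in\mathrm{Val}_{j-1}(u^\perp)$, and*
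$$
\mu(K+[0,tu])=\mu(K)+t\,\mu_u(K|u^\perp)\tag{1}
$$
*for all bodies $K$ and all $t\ge0$. Here $K|u^\perp$ is the orthogonal projection.*

*Proof.* The bodies $K+[0,su]$ and $K+[su,(s+t)u]$ have union $K+[0,(s+t)u]$ and intersection $K+su$. Hence the continuous function $t\mapsto\mu(K+[0,tu])-\mu(K)$ is additive, and so equals $ct$ for some $c$.

Let $M=K+[-Ru,Ru]$, with $R$ so large that $M\cap u^\perp$ equals $L:=K|u^\perp$. The body $M+[0,u]$ arises by cutting $M$ along $u^\perp$ and inserting the prism $L+[0,u]$. Therefore
$$
c=\mu(M+[0,u])-\mu(M)=\mu(L+[0,u])-\mu(L),
$$
which proves (1).

Clearly $\mu_u$ is a continuous, translation invariant valuation. By (1), $t\mu_u(tL)=t^j\mu_u(L)$, so it has degree $j-1$. ∎

The next lemma is the main step.

**Lemma 3.** *Let $n\ge1$ and $j\ge2$. Let $\mu\in\mathrm{Val}_j(\mathbb R^n)$ be zonal, and suppose that $\mu(K+I)=\mu(K)$ for all bodies $K$ and all segments $I\subset H$. Then $\mu=0$.*

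*Proof.* We use induction on $n$, for all $j\ge 2$ at once. By homogeneity, $\mu$ vanishes on points. If $n=1$, then $2^j\mu([0,e])=\mu([0,2e])=2\mu([0,e])$, so $\mu=0$.

Let $n\ge2$. For a body $P\subset H$ and functions $a\le b$ on $P$, write
$$
P[a,b]=\{x+te:\ x\in P,\ a(x)\le t\le b(x)\}.
$$

*Step 1: $\mu(P[a,b])=0$ if $a$ and $b$ are constant.*

The valuations $\mu|_H$ and $\mu_e$ on $H$ are invariant under all rotations of $H$ and under the addition of segments. The induction hypothesis, applied with any axis in $H$, gives $\mu|_H=0$. If $j\ge3$, it also gives $\mu_e=0$.

If $j=2$, then $\mu_e$ is Minkowski linear by (M), and it vanishes on segments. For $n=2$ this already says that $\mu_e=0$. For $n\ge3$, apply Lemma 1 in $H$ with $G=\mathrm{SO}(n-1)$. Every average $P_G$ is a multiple of $D$, and the multiple is positive when $P$ is a non-degenerate segment. Thus $\mu_e(D)=0$, and then $\mu_e=0$.

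The claim now follows from (1).

*Step 2: $\mu(P[c,b])=0$ if $c$ is constant and $b$ is affine.*

By Step 1 and a vertical translation, we may assume that $b$ is a non-zero linear function on $H$. Fix $b$ and define
$$
\nu(P)=\mu(P[c,b]),\qquad\text{where } c\le\min_P b .
$$
A horizontal cut and Step 1 show that this does not depend on $c$. We may therefore use one $c$ for all bodies in a bounded region. It follows that $\nu$ is a valuation on $H$. It is continuous because $P[c,b]$ is the convex hull of two affine images of $P$.

For $z\in H$, $t>0$ and segments $I\subset\ker b$, we have
$$
\begin{aligned}
(P+z)[c+b(z),b]&=P[c,b]+z+b(z)e,\\
(tP)[tc,b]&=t\cdot P[c,b],\\
(P+I)[c,b]&=P[c,b]+I.
\end{aligned}
$$
So $\nu\in\mathrm{Val}_j(H)$, and $\nu(P+I)=\nu(P)$ for these segments. Moreover, $\nu$ is invariant under the rotations of $H$ that preserve $b$. Thus $\nu$ satisfies the hypotheses of the lemma in $H$, with $\ker b$ as the horizontal hyperplane. By induction, $\nu=0$.

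*Step 3: $\mu$ vanishes on polytopes.*

Every polytope has the form $P[a,b]$, where $a$ is a maximum and $b=\min_i b_i$ is a minimum of finitely many affine functions. Choose a constant $c$ with $-c\le a\le b\le c$ on $P$.

Cut $P[-c,b]$, and then all resulting parts and sections, successively by the vertical hyperplanes $\{b_i=b_k\}+\mathbb Re$, for all pairs with $b_i-b_k$ non-constant. This writes $\mu(P[-c,b])$ as a signed sum of values $\mu(Q[-c,b])$, where $b$ is affine on each $Q$. By Step 2, $\mu(P[-c,b])=0$.

The reflection of $\mu$ in $H$ also satisfies the hypotheses, so likewise $\mu(P[a,c])=0$. By the valuation property and Step 1,
$$
\mu(P[a,b])=\mu(P[-c,b])+\mu(P[a,c])-\mu(P[-c,c])=0 .
$$
Since polytopes are dense, $\mu=0$. ∎

**Proposition 4.** *Let $1\le j\le n-2$. If a zonal $\mu\in\mathrm{Val}_j(\mathbb R^n)$ vanishes on all bodies of revolution, then $\mu=0$.*

*Proof.* We use induction on $j$, for all $n\ge j+2$ at once. Let $K$ be a body of revolution. By (M),
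$$
\varphi(L)=\frac{d}{dt}\Big|_{t=0^+}\mu(K+tL)=j\,\bar\mu(K,\dots,K,L)
$$
is continuous and Minkowski linear in $L$. It is $\mathrm{SO}(n-1)$-invariant. It vanishes when $L$ is a body of revolution, since then $K+tL$ is one too. Lemma 1 gives $\varphi=0$. If $j=1$, then $\varphi=\mu$ and we are done.

Let $j\ge2$, and let $u\in H$ be a unit vector. By (1),
$$
\mu_u(K|u^\perp)=\varphi([0,u])=0 .
$$
Every body of revolution in $u^\perp$ with axis $e$ has the form $K|u^\perp$: take $K$ with the same profile. The valuation $\mu_u\in\mathrm{Val}_{j-1}(u^\perp)$ is zonal, so $\mu_u=0$ by induction.

By (1), $\mu$ therefore does not change when a horizontal segment is added to any body. Lemma 3 gives $\mu=0$. ∎

## 3. Representation with the disk

From now on, $1\le j\le n-2$ is fixed. For $g\in C[-1,1]$, put
$$
\Psi(g)(K)=\int_{S^{n-1}}g(v_n)\,dS_j(K,D;v).
$$
By (S1) and (S2), $\Psi(g)$ is a zonal element of $\mathrm{Val}_j(\mathbb R^n)$, with $\|\Psi(g)\|\le n\kappa_n\|g\|_\infty$, and $\Psi(\mathrm{id})=0$.

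We test valuations on the frusta
$$
Z_s=\operatorname{conv}\Big(D\cup\big((1-s)D+\sqrt{1-s^2}\,e\big)\Big),\qquad -1\le s\le1 .
$$
They depend continuously on $s$ and lie in $2B$. Also $Z_1=D$ and $Z_{-1}=2D$.

For $0<|s|<1$, the body $Z_s+\lambda D$ is a frustum with radii $1+\lambda$ and $1-s+\lambda$. The outer normals of its bottom, top and side have last coordinates $-1$, $1$ and $s$. The areas of these three parts are $\kappa_{n-1}$ times
$$
(1+\lambda)^{n-1},\qquad(1-s+\lambda)^{n-1},\qquad\frac{(1+\lambda)^{n-1}-(1-s+\lambda)^{n-1}}{s}.
$$
Comparing coefficients of $\lambda^m$ gives
$$
\Psi(g)(Z_s)=\kappa_{n-1}\big[g(-1)+(1-s)^jg(1)+p(s)g(s)\big],\tag{2}
$$
where $p$ is the polynomial
$$
p(s)=\frac{1-(1-s)^j}{s}=1+(1-s)+\dots+(1-s)^{j-1}.
$$
By continuity, (2) holds for all $s\in[-1,1]$. Note that $p\ge1$ on this interval and that $p(1)=1$.

**Lemma 5.** *If $\mu\in\mathrm{Val}_j(\mathbb R^n)$ vanishes on every $Z_s$, then it vanishes on all bodies of revolution.*

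*Proof.* Since $\mu(D)=0$, the valuation $\mu$ is additive under horizontal cuts of bodies of revolution. For $0<|s|<1$, let $C_s$ be the cone with base $D$ and apex $s^{-1}\sqrt{1-s^2}\,e$.

Consider a frustum of revolution with radii $R>r\ge0$ whose side normals have last coordinate $s$. It arises from a translate of $RC_s$ by cutting off a translate of $rC_s$. Its value is therefore $(R^j-r^j)\mu(C_s)$. Applied to $Z_s$, this gives $\mu(C_s)=0$.

So $\mu$ vanishes on all these frusta and, by continuity, on cylinders of revolution. Horizontal cuts show that it vanishes on all bodies of revolution with polygonal profile. These are dense among bodies of revolution. ∎

For $\mu\in\mathrm{Val}_j(\mathbb R^n)$, define
$$
g_\mu(s)=\frac{\mu(Z_s)-(1-s)^j\mu(D)}{\kappa_{n-1}\,p(s)} .
$$
Then $g_\mu\in C[-1,1]$ and
$$
\|g_\mu\|_\infty\le 2^{j+1}\|\mu\|/\kappa_{n-1}.\tag{3}
$$

**Proposition 6.** *Every zonal $\mu\in\mathrm{Val}_j(\mathbb R^n)$ equals $\Psi(g_\mu)$. The kernel of $\Psi$ is $\mathbb R\,\mathrm{id}$.*

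*Proof.* We have $g_\mu(-1)=0$ and $\kappa_{n-1}g_\mu(1)=\mu(D)$. So (2) gives $\Psi(g_\mu)(Z_s)=\mu(Z_s)$ for all $s$. By Lemma 5 and Proposition 4, $\mu-\Psi(g_\mu)=0$.

For any $g\in C[-1,1]$, formula (2) also gives $g_{\Psi(g)}(s)=g(s)+s\,g(-1)$. Hence $\Psi(g)=0$ forces $g\in\mathbb R\,\mathrm{id}$. The converse was noted above. ∎

## 4. From the disk to the ball

Fix a body $K$. Let $\sigma$ and $\tau$ be the images of $S_j(K,B;\cdot)$ and $S_j(K,D;\cdot)$ under the map $v\mapsto v_n$. These are finite measures on $[-1,1]$.

**Lemma 7.** *We have $\sigma(\{0\})=\tau(\{0\})$, and for $0<t<1$,*
$$
\int_{(t,1]}s\,d\sigma(s)=w(t)\int_{(t,1]}s\,d\tau(s).\tag{4}
$$

*Proof.* The bodies $B$ and $D$ have the same faces in horizontal directions, so (S3) gives the first claim.

Let $B_t=B\cap\{x_n\le t\}$. In directions with $v_n\le t$, it has the same faces as $B$. In directions with $v_n>t$, it has the same faces as its lid $\sqrt{1-t^2}\,D+te$. Indeed, a maximizer $x$ of $\langle\cdot,v\rangle$ on $B_t$ with $x_n<t$ would be a local, hence global, maximizer on $B$. It would then equal $v$, which is impossible.

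By (S3), the measures $S_j(K,B;\cdot)$ and $S_j(K,B_t;\cdot)$ agree on $\{v_n\le t\}$. Both are centered, so they give $v_n$ the same integral over the complement. Thus
$$
\int_{\{v_n>t\}}v_n\,dS_j(K,B;v)=\int_{\{v_n>t\}}v_n\,dS_j(K,B_t;v)=w(t)\int_{\{v_n>t\}}v_n\,dS_j(K,D;v).
$$
The last step uses (S3) for the lid, followed by (S2). ∎

For $f\in C(-1,1)$ put, as in [2],
$$
Tf(s)=w(s)f(s)+sA_f(s).
$$
If $f\in\mathcal D$, then $Tf$ extends continuously to $[-1,1]$, and $\|Tf\|_\infty\le m\|f\|_{\mathcal D}$. Since $A_{\mathrm{id}}=1-w$, we have $T(\mathrm{id})=\mathrm{id}$.

**Lemma 8.** *The map $T:\mathcal D\to C[-1,1]$ is bijective, and $\|T^{-1}g\|_{\mathcal D}\le(m+4)\|g\|_\infty$.*

*Proof.* The map $f\mapsto A=A_f$ is a bijection from $C(-1,1)$ onto the $C^1$ functions on $(-1,1)$ that vanish at $0$. Given $g\in C[-1,1]$, the equation $Tf=g$ on $(-1,1)$ reads
$$
\tfrac1m(1-s^2)A'+sA=g .
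$$
With $q(s)=m(1-s^2)^{-m/2-1}$, this says $(A/w)'=qg$. So there is exactly one solution $f\in C(-1,1)$, and it is determined by
$$
A(s)=w(s)\int_0^s q(t)g(t)\,dt .
$$
We have $(1/w)'(s)=sq(s)$, and $1/w(s)\to\infty$ as $s\to\pm1$. L'Hôpital's rule, for which divergence of the denominator suffices, gives $A(s)\to\pm g(\pm1)$. Hence $wf=g-sA\to0$, so $f\in\mathcal D$.

For $0\le t\le s<1$, the inequality $1\le t+(1-t^2)$ gives $q(t)\le(1/w)'(t)+m/w(s)$. Integrating yields $|A(s)|\le(m+1)\|g\|_\infty$, and the case $s<0$ is symmetric. Therefore $|wf|\le(m+2)\|g\|_\infty$ and $|A|/m\le2\|g\|_\infty$. ∎

## 5. Proof of the theorem

**(a)** Let $f\in\mathcal D$ and $0<r<1$. Put $N(t)=\int_{(t,1]}s\,d\tau(s)$. Differentiate (4) in the sense of distributions and divide by $-t$. This gives an identity of measures on $(0,1)$:
$$
d\sigma(t)=w(t)\,d\tau(t)+m(1-t^2)^{m/2-1}N(t)\,dt .
$$
The function $f$ is bounded on $(0,r]$. Integrating it over this interval and applying Fubini's theorem, we get
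$$
\int_{(0,r]}f\,d\sigma=\int_{(0,r]}wf\,d\tau+\int_{(0,1]}s\,A_f(\min\{s,r\})\,d\tau(s).
$$
Reflection in $H$ gives the corresponding formula for $[-r,0)$, with $\max\{s,-r\}$ in place of $\min\{s,r\}$. Adding the two formulas and the common atom at $0$, we obtain
$$
\int_{\{|v_n|\le r\}}f(v_n)\,dS_j(K,v)=\int_{[-1,1]}g_r\,d\tau,
\qquad
g_r(s)=\begin{cases}Tf(s),&|s|\le r,\\ sA_f(\pm r),&\pm s>r.\end{cases}
$$

The two conditions defining $\mathcal D$ imply that $g_r\to Tf$ uniformly on $[-1,1]$ as $r\to1$. For $K\subset RB$, the mass of $\tau$ is at most $n\kappa_nR^j$. So the limit in (a) exists, uniformly on bounded families, and
$$
\Phi(f)=\Psi(Tf).\tag{5}
$$
In particular, $\Phi(f)$ is a zonal element of $\mathrm{Val}_j(\mathbb R^n)$.

**(b)** By (5), Lemma 8 and Proposition 6, every zonal $\mu\in\mathrm{Val}_j(\mathbb R^n)$ satisfies $\mu=\Phi(T^{-1}g_\mu)$. Moreover,
$$
\ker\Phi=T^{-1}(\mathbb R\,\mathrm{id})=\mathbb R\,\mathrm{id}.
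$$

**(c)** By (b), the induced map is a linear bijection, and its inverse sends $\mu$ to the class of $T^{-1}g_\mu$. By (3), (5), and the bounds on $\Psi$, $T$ and $T^{-1}$,
$$
\|\Phi(f)\|\le mn\kappa_n\|f\|_{\mathcal D},
\qquad
\|T^{-1}g_\mu\|_{\mathcal D}\le\frac{2^{j+1}(m+4)}{\kappa_{n-1}}\,\|\mu\| .
$$
So the map and its inverse are both continuous. ∎

## References

[1] S. Alesker, *Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture*, Geom. Funct. Anal. 11 (2001), 244–272.

[2] L. Brauner, G. C. Hofstätter and O. Ortega-Moreno, *The Klain approach to zonal valuations*, J. Funct. Anal. 290 (2026), no. 3, Paper No. 111249; arXiv:2410.18651.

[3] L. Brauner, G. C. Hofstätter and O. Ortega-Moreno, *Lefschetz operators on convex valuations*, Int. Math. Res. Not. IMRN 2026, no. 4, Paper No. rnag031; arXiv:2402.14731.

[4] L. Brauner, G. C. Hofstätter and O. Ortega-Moreno, *Mixed Christoffel–Minkowski problems for bodies of revolution*, arXiv:2508.09794.

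[5] A. Colesanti, M. Ludwig and F. Mussnig, *A homogeneous decomposition theorem for valuations on convex functions*, J. Funct. Anal. 279 (2020), Paper No. 108573.

[6] H. Hadwiger, *Vorlesungen über Inhalt, Oberfläche und Isoperimetrie*, Springer, 1957.

[7] J. Knoerr, *Zonal valuations on convex bodies*, arXiv:2409.01897.

[8] K. Kusejko and L. Parapatits, *A valuation-theoretic approach to translative-equidecomposability*, arXiv:1507.01227.

[9] P. McMullen, *Valuations and Euler-type relations on certain classes of convex polytopes*, Proc. London Math. Soc. (3) 35 (1977), 113–135.

[10] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second expanded edition, Cambridge University Press, 2014.

[11] F. E. Schuster and T. Wannerer, *Minkowski valuations and generalized valuations*, J. Eur. Math. Soc. 20 (2018), 1851–1884.
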